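\documentclass[preprint,12pt]{elsarticle}

\usepackage{fullpage,amssymb,amsthm,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Pseudocode}
\allowdisplaybreaks

\renewcommand{\paragraph}[1]{{\medskip\noindent{\bf #1}}}
\newcommand{\etal}{{\it et al.}}
\newcommand{\sites}{\mathbb{F}}
\newcommand{\clients}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\barx}{\bar{x}}
\newcommand{\bary}{\bar{y}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\RC}{\mbox{\rm RC}}
\newcommand{\RCA}{\mbox{\rm RCA}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}

\title{A Constant-Factor Approximation Algorithm for Fault-Tolerant\\
Facility Placement and Location with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fault tolerance and capacities are two classical ways of extending metric
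facility location. In the first, a client $j$ must be served by $r_j$
distinct facilities. In the second, a facility at site $i$ may serve at most
$u_i$ clients. Each extension has had constant-factor approximation
algorithms for a quarter of a century. We study the problem in which both
requirements are present. Demands, capacities and opening costs are arbitrary,
and each site has its own limit on the number of facilities built there. The
problem thus contains Fault-Tolerant Facility Placement, Fault-Tolerant
Facility Location and Capacitated Facility Location.

We give the first constant-factor approximation algorithm for this problem.
It is deterministic, has ratio $17$, violates no constraint, and runs in
polynomial time even if the demands are written in binary. The algorithm
uses cutting planes to reduce the problem to rounding a fractional solution
in which every client is spread over many sites. It rounds such a solution by
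a technique that we call pooling, which forms no clusters and instead passes
the load of closed sites to open ones along a reversible random walk. For each
fixed $\varepsilon\in(0,1]$ we also obtain the bifactor guarantee
$(20+\ln(1/\varepsilon),\,1+\varepsilon)$. Its first factor is optimal up to an
additive constant, under a standard complexity assumption.
\end{abstract}

\begin{keyword}
Facility Location \sep Fault Tolerance \sep Capacities \sep Approximation Algorithms
\end{keyword}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

An instance of the \emph{Capacitated Fault-Tolerant Facility Placement} problem
(CFTFP) consists of a set $\sites$ of \emph{sites} and a set $\clients$ of
\emph{clients}, located in a common metric space with distances $d$. Up to $k_i$
facilities may be opened at site $i$, where $k_i$ is a positive integer or $\infty$.
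Each of them costs $f_i\ge 0$ and can serve at most $u_i$ clients. Client $j$ has a
\emph{demand} $r_j$ and must be connected to $r_j$ distinct open facilities, paying
$d_{ij}$ for each connection to site $i$. The numbers $u_i$ and $r_j$ are positive
integers. We want to minimize the total cost of the facilities and connections.

Several well-studied problems are special cases. If the capacities are large enough to
be irrelevant, we obtain Fault-Tolerant Facility Placement (FTFP) when all
$k_i=\infty$, and Fault-Tolerant Facility Location (FTFL) when all $k_i=1$. If all
$r_j=k_i=1$, we obtain Capacitated Facility Location (CFL) with hard capacities. Each of
the three contains Uncapacitated Facility Location (UFL).

The approximability of UFL is now settled. Shmoys, Tardos and Aardal~\cite{STA97} gave
the first constant ratio, and a long sequence of improvements led to Li's
$1.488$~\cite{Li13}. Recent work on $k$-median~\cite{BGH26,OAI26} brought the ratio
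arbitrarily close to the lower bound $1.463\ldots$ of Guha and Khuller~\cite{GK99}, and
Hajiaghayi, Mahdian and Mirrokni~\cite{HMM26} attained this bound exactly.

For FTFL, Jain and Vazirani~\cite{JV03} obtained a logarithmic ratio. Guha, Meyerson and
Munagala~\cite{GMM03} made it constant, and the constant was lowered to $2.076$ by Swamy
and Shmoys~\cite{SS08} and to $1.7245$ by Byrka, Srinivasan and Swamy~\cite{BSS10}. FTFP was
introduced by Xu and Shen~\cite{XS09}. Yan and Chrobak~\cite{YC12} showed that the
LP-rounding algorithms for UFL carry over to FTFP with no loss, which gave ratio $1.575$,
and Rybicki and Byrka~\cite{RB14} improved this to $1.515$. General limits $k_i$ were
studied by Liao, Shen and Guo~\cite{LSG12}. All these algorithms allow an open facility to
take any number of clients, and they rely on this when they send a whole cluster of clients to
one facility.

CFL has a separate history. Local search gave constant ratios for uniform
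capacities~\cite{KPR00} and then for arbitrary ones~\cite{PTW01}, and Bansal, Garg and
Gupta~\cite{BGG12} reached ratio $5$. The natural LP has unbounded integrality gap. An, Singh
and Svensson~\cite{ASS17} found a stronger relaxation with constant gap, for which
Kao~\cite{Kao23} proved the bound $9.1$. All these algorithms move demand from one facility to
another and pay for the move by the triangle inequality. With fault tolerance such a move may
be impossible, because the client may already be using the second facility.

Much less is known when the two requirements are combined, although replicated service from
servers of bounded size is the situation that motivates both. There are constant ratios for
$k$-center, in a different model of failures~\cite{CP15,FPP18}. For the min-sum objective, the
closest result is a recent one of Friggstad and Wu~\cite{FW26}. They require the clients of
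each facility to be independent in one common matroid, and obtain ratio $1+\sqrt2+\varepsilon$
when all opening costs are equal. This covers CFTFP with $k_i=1$, equal capacities and equal
opening costs. For arbitrary opening costs they handle partition matroids, which can express
distinctness or a uniform capacity, but not both. They also show that the problem is as hard as
Set Cover if each facility has its own partition matroid. To our knowledge, nothing better than
the logarithmic guarantees of greedy submodular covering~\cite{Wol82,BKP01} was known for CFTFP
in general, even when all $k_i=1$.

\smallskip

We prove that CFTFP has a deterministic polynomial-time $17$-approximation algorithm
(Theorem~\ref{thm:main}). No capacity is exceeded, and no assumption is made on the demands,
capacities, limits or opening costs. Thus the theme of~\cite{YC12}, that fault tolerance need not
make facility location much harder to approximate, extends to hard capacities.

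The first step, in Section~\ref{sec:reduction}, opens facilities at the sites with large
fractional value and assigns as much demand to them as it can. It then either finds a valid
inequality that cuts off the fractional solution, or \emph{spreads} the remaining demand of every
client over sites of small value. This step builds on~\cite{ASS17}. From there we take the
partial assignment bounded by a multiple of the fractional one, the set of nodes reachable from
unassigned demand, and the idea of bounding the flow of each commodity separately. The
round-or-cut scheme goes back to Carr~\etal~\cite{CFLP00}. With large demands, however, a
commodity cannot be sent directly to the ends of its flow paths, since many of the paths may end
at one facility. We use the commodities only to define a random walk, and we let the walk carry
only clients with at most one unit of demand left.

The second step, \emph{pooling}, is the subject of Section~\ref{sec:pooling}. We sample sites
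with inflated probabilities and reroute along paths with three edges, as is usual for
UFL~\cite{STA97,CS03}. The new point is how the rerouting is organized. The load of a site is
passed to sampled sites along a two-step walk, through clients whose demand is comparable to the
demand being moved. The walk is reversible, which keeps the loads within the capacities. Its
steps are thinly distributed, which keeps the connections of each client distinct. There may be
many scales of demand, but the probability of failure falls so fast with the scale that all of
them can be handled at once.

Section~\ref{sec:rc} puts the two steps together and obtains ratio $510$.
Section~\ref{sec:rca} lowers the ratio to $17$ by cost scaling and greedy
augmentation~\cite{GK99,CG05,MYZ06}. It also shows that we can approximate the connection cost
within $1+\varepsilon$ and the facility cost within $20+\ln(1/\varepsilon)$, in the usual bifactor
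sense. Already for UFL the second quantity cannot be below $\ln(2/\varepsilon)$, unless
$\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log\log n)})$~\cite{JMS02}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The LP Formulation}\label{sec:lp}

All input numbers are rational and written in binary. A limit $k_i=\infty$ can be replaced by
$\sum_j r_j$, so we take all limits to be finite. We describe a solution by the number $y_i$ of
facilities at each site $i$ and the number $x_{ij}$ of connections between site $i$ and client
$j$. Its facility cost and connection cost are
\[
F(y)=\sum_i f_iy_i \qquad\text{and}\qquad C(x)=\sum_{i,j}d_{ij}x_{ij}.
\]
We use the same notation for vectors indexed by a subset of the sites. For a set $A$ of sites we
write $x_j(A)=\sum_{i\in A}x_{ij}$ and $f(A)=\sum_{i\in A}f_i$. The natural relaxation is
\begin{equation}\label{eq:lp}
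\begin{aligned}
\text{minimize}\quad & F(y)+C(x)\\
\text{subject to}\quad & x_j(\sites)=r_j && \forall j\in\clients\\
& \textstyle\sum_j x_{ij}\le u_iy_i && \forall i\in\sites\\
& 0\le x_{ij}\le y_i\le k_i && \forall i\in\sites,\ j\in\clients.
\end{aligned}
\end{equation}
Every solution of CFTFP gives an integral solution of~(\ref{eq:lp}). Conversely, given an integral
solution, list the connections to site $i$ client by client and deal them out cyclically to its $y_i$
facilities. No facility receives the same client twice, and none receives more than $u_i$ clients.

For an integral vector $y$ with $0\le y\le k$, let $c(y)$ be the minimum of $C(x)$ over all $x$ such
that $(x,y)$ satisfies~(\ref{eq:lp}), with $c(y)=\infty$ if there is none. This is a transportation
problem with integral data, so an integral optimal $x$ can be found in polynomial time. It is therefore
enough to round $y$, and to exhibit a \emph{fractional} assignment of small cost. We assume that the
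instance is feasible, that is, $c(k)<\infty$.

\paragraph{Two obstacles.}
In both examples below all distances are $0$ and all $k_i=1$. The first is the standard gap example for
CFL. There are $n+1$ clients of demand $1$, a site of cost $0$ and capacity $n$, and a site of cost $1$
and capacity $n+1$. The optimum is $1$, while~(\ref{eq:lp}) has a solution with $y=(1,\frac1{n+1})$ and
$x_{2j}=\frac1{n+1}$.

The second shows what fault tolerance does to local search. Let $N=n^2$. One client has demand $N$, and
$N(N-1)$ clients have demand $1$. There are $N$ medium sites of cost $1$ and capacity $N$, $N$ tiny sites
of cost $1/n$ and capacity $1$, and one huge site of cost $n$ and capacity $N^2$. Opening the huge site
and the tiny ones costs $2n$. Opening the medium sites is also feasible, costs $n^2$, and leaves no spare
capacity. To close any medium site we must pay at least $n$ for new capacity, so an improving move closes
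more than $n$ sites. Because of the first client, it also opens more than $n$ sites. Hence local search has
an unbounded locality gap if each move opens or closes only a bounded number of facilities, as the moves
of~\cite{PTW01} do.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduction to Spread Solutions}\label{sec:reduction}

Let $T$ be a set of sites, and let $\barx$ and $\bary$ be nonnegative vectors indexed by
$T\times\clients$ and $T$. We call $b_j=\barx_j(T)$ the \emph{demand} of $j$ in $(\barx,\bary)$. It need
not be an integer. We say that $(\barx,\bary)$ is a \emph{spread solution} on $T$ if the following hold
for all $i\in T$ and $j\in\clients$.
\begin{description}
\item{(SP.1)} \emph{Small sites.} $\bary_i\le 1/10$.
\item{(SP.2)} \emph{Spread clients.} $\barx_{ij}\le \bary_i\cdot\min\{1,b_j\}$.
\item{(SP.3)} \emph{Relaxed capacities.} $\sum_j\barx_{ij}\le 2u_i\bary_i$.
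\end{description}
The important property is (SP.2). It implies that the sites used by $j$ have total value at least $1$,
however small $b_j>0$ may be. In this section we start from a rational feasible solution $(x,y)$
of~(\ref{eq:lp}). We either cut it off, or reduce the task of rounding it to the task of rounding a spread
solution.

\paragraph{The partial assignment.}
Let $B=\{i: y_i\ge 1/12\}$ and $T=\sites\setminus B$. At each site $i\in B$ we open
$n_i=\min\{k_i,\lfloor 12y_i\rfloor\}$ facilities. Since $\lfloor a\rfloor\ge a/2$ for $a\ge1$,
\begin{equation}\label{eq:ni}
n_i=k_i\quad\text{or}\quad n_i\ge 6y_i,
\end{equation}
and in both cases $n_i\ge y_i$. Compute a vector $g$, indexed by $B\times\clients$, that maximizes
$\sum_{i,j}g_{ij}$ subject to
\begin{equation}\label{eq:g}
0\le g_{ij}\le\min\{n_i,6x_{ij}\},\qquad
\sum_jg_{ij}\le u_in_i,\qquad
x_j(B)\le g_j(B)\le r_j .
\end{equation}
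The restriction of $x$ to $B$ satisfies these constraints, so $g$ exists. The demand of $j$ left over by $g$
is $b_j=r_j-g_j(B)$, and $0\le b_j\le x_j(T)$.

Form a directed graph on $B\cup\clients$ with an arc $j\to i$ whenever $g_{ij}<\min\{n_i,6x_{ij}\}$, and an
arc $i\to j$ whenever $g_{ij}>0$. Let $H_B\subseteq B$ and $H_C\subseteq\clients$ be the sites and the clients
reachable from $\{j:b_j>0\}$, including these clients themselves. For each $j\in H_C$, split $B\setminus H_B$
into
\[
E_j=\{i\in B\setminus H_B: g_{ij}=6x_{ij}\}\qquad\text{and}\qquad K_j=(B\setminus H_B)\setminus E_j .
\]

\begin{lemma}\label{lem:closed}
{\rm (i)} If $i\in H_B$ then $\sum_{j\in H_C}g_{ij}=u_ik_i$.

\noindent
{\rm (ii)} If $j\in H_C$ and $i\in K_j$ then $g_{ij}=k_i$.
\end{lemma}

\begin{proof}
(i) Take a simple path to $i$ from a client $j_0$ with $b_{j_0}>0$. Suppose that $\sum_jg_{ij}<u_in_i$. Then we
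can slightly increase $g$ on the client-to-site arcs of the path and decrease it by the same amount on the other
arcs. This raises the totals of $j_0$ and $i$ and keeps all other totals, contradicting the choice of $g$. So
$\sum_jg_{ij}=u_in_i$. Every client with $g_{ij}>0$ is in $H_C$, because of the arc $i\to j$. The last arc of the
path gives a client with $g_{ij}<6x_{ij}$, so $u_in_i<6\sum_jx_{ij}\le 6u_iy_i$. By~(\ref{eq:ni}), $n_i=k_i$.

(ii) There is no arc $j\to i$, and $g_{ij}\neq 6x_{ij}$. Hence $g_{ij}=n_i<6x_{ij}\le 6y_i$, and $n_i=k_i$
by~(\ref{eq:ni}).
\end{proof}

\paragraph{Valid inequalities.}
For $j\in H_C$ define
\begin{equation}\label{eq:q}
q_j\;=\;b_j+g_j(E_j)\;=\;b_j+6x_j(E_j).
\end{equation}
We now treat $g$, the numbers $q_j$ and all the sets above as constants. Given any pair $(x',y')$, let
$\mathcal Z(x',y')$ be the following system in nonnegative variables $z_{jj'}$ and $z_{ji}$, where $j,j'$ range
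over $H_C$ and $i$ ranges over $T$:
\begin{align}
\textstyle\sum_{j'}z_{jj'}+\sum_iz_{ji}&=q_j &&\forall j,\tag{Z.1}\\
\textstyle\sum_jz_{jj'}&\le x'_{j'}(E_{j'}) &&\forall j',\tag{Z.2}\\
\textstyle\sum_jz_{ji}&\le u_iy'_i &&\forall i,\tag{Z.3}\\
z_{ji}&\le q_jy'_i &&\forall i,j,\tag{Z.4}\\
\textstyle\sum_{j,j'}d_{jj'}z_{jj'}+\sum_{j,i}d_{ij}z_{ji}&\le C(x')+C(g).\tag{Z.5}
\end{align}
Informally, the sites of $H_B$ are full, so an amount $q_j$ originating at $j$ has to escape from them. It escapes
either to a site of $T$, or through some client $j'$ to a site of $E_{j'}$.

\begin{lemma}\label{lem:valid}
The system $\mathcal Z(x',y')$ is feasible for every integral solution $(x',y')$ of~{\rm(\ref{eq:lp})}.
\end{lemma}

\begin{proof}
Build a network on $H_B\cup H_C$ and a sink, with supply $q_j$ at each $j\in H_C$. For $i\in H_B$ and $j\in H_C$
there is an arc $j\to i$ of capacity $x'_{ij}$ and an arc $i\to j$ of capacity $g_{ij}$, both of length $d_{ij}$.
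Each $j\in H_C$ also has several arcs to the sink. For each $i\in T$ it has one labeled $i$, of capacity $x'_{ij}$
and length $d_{ij}$. It has one more, its \emph{exit arc}, of capacity $x'_j(E_j)$ and length $0$.

We claim that at each node of $H_B\cup H_C$ the outgoing capacity is at least the incoming capacity plus the supply.
At $i\in H_B$ the outgoing capacity is $u_ik_i$, by Lemma~\ref{lem:closed}(i), and the incoming capacity is at most
$u_iy'_i\le u_ik_i$. At $j\in H_C$, Lemma~\ref{lem:closed}(ii) gives $x'_j(K_j)\le g_j(K_j)$, so the outgoing
capacity is
\[
r_j-x'_j(K_j)\;\ge\; r_j-g_j(K_j)\;=\;g_j(H_B)+q_j ,
\]
as claimed. Summing over any set $W\subseteq H_B\cup H_C$, we see that the capacity leaving $W$ is at least the supply
of $W$. By the max-flow min-cut theorem, all the supply can be routed to the sink.

Decompose this flow into paths, discarding cycles. Let $z_{jj'}$ be the amount on the paths that start at $j$ and end
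with the exit arc of $j'$. Let $z_{ji}$ be the amount on the paths that start at $j$ and end with an arc labeled $i$.
Then (Z.1)--(Z.3) follow from the supplies and capacities. If $y'_i=0$ then $z_{ji}=0$, and otherwise $y'_i\ge1$ and
$z_{ji}\le q_j$. This gives (Z.4). By the triangle inequality, the left side of (Z.5) is at most the total length of
the flow, which is at most $C(x')+C(g)$.
\end{proof}

The system has the form $Az\le h(x',y')$, $z\ge0$, where $A$ is a fixed matrix and $h$ is affine. If it is infeasible
at our point $(x,y)$, then by Farkas' lemma we can compute $\lambda\ge0$ with $\lambda^{\top}A\ge0$ and
$\lambda^{\top}h(x,y)<0$. By Lemma~\ref{lem:valid}, all integral solutions satisfy $\lambda^{\top}h(x',y')\ge0$. So in
this case we have cut off $(x,y)$.

\paragraph{Example.}
Take the first instance of Section~\ref{sec:lp} with $n\ge12$, and its fractional solution. Here $B=H_B=\{1\}$ and
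$T=\{2\}$. All the sets $E_j$ are empty, and $q_j=b_j=\frac1{n+1}$. Constraints (Z.1) and (Z.2) force $z_{j2}=q_j$, so
(Z.4) yields the missing inequality $y'_2\ge1$.

\paragraph{Spreading the leftover demand.}
Suppose now that $\mathcal Z(x,y)$ has a solution $z$. Call a client \emph{light} if $0<b_j\le1$ and \emph{heavy} if
$b_j>1$. Heavy clients are already spread by $x$. We spread the light ones by a random walk.

The states of the walk are the clients of $J=\{j\in H_C:q_j>0\}$ and the sites of $T$, and the walk stops when it
reaches a site. A client $j\in J$ is \emph{direct} if $\sum_iz_{ji}\ge\frac56q_j$. From a direct client $j$ the walk
moves to a site $i$, with probability proportional to $z_{ji}$. Any other client $j\in J$ has
$\sum_{j'}z_{jj'}>\frac16q_j$, and from it the walk moves to a client $j'$, with probability proportional to $z_{jj'}$.
Such a client $j'$ is in $J$, by (Z.2) and~(\ref{eq:q}). The transition probabilities $Q$ therefore satisfy
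\begin{equation}\label{eq:Q}
q_jQ(j,j')\le 6z_{jj'}\qquad\text{and}\qquad q_jQ(j,i)\le\tfrac65z_{ji}.
\end{equation}
Every light client is in $J$. Let $\pi_j(i)$ be the probability that the walk started at $j$ stops at $i$. For
$i\in T$ we set
\[
\bary_i=\tfrac65y_i,\qquad
\barx_{ij}=\begin{cases}
b_j\,\pi_j(i)&\text{if $j$ is light,}\\
x_{ij}\,b_j/x_j(T)&\text{if $j$ is heavy,}\\
0&\text{if $b_j=0$.}
\end{cases}
\]

\begin{lemma}\label{lem:walk}
The pair $(\barx,\bary)$ is a spread solution on $T$ with demands $b_j$, and $C(\barx)\le42\,C(x)$.
\end{lemma}

\begin{proof}
Place mass $b_j$ on each light client $j$ and let it follow the walk. Let $v^s_j$ be the total mass that visits
$j\in J$ at times $0,\dots,s$, counted with multiplicity. We show that $v^s_j\le q_j$ by induction on $s$. This is clear
for $s=0$. Using (\ref{eq:Q}), (Z.2) and~(\ref{eq:q}),
\[
v^{s+1}_{j'}\;\le\; b_{j'}+\sum_jv^s_jQ(j,j')\;\le\; b_{j'}+6\sum_jz_{jj'}\;\le\; b_{j'}+6x_{j'}(E_{j'})\;=\;q_{j'} .
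\]
So the expected number of steps from each light client is finite, and its walk stops with probability $1$. This gives
$\barx_j(T)=b_j$ for light clients. For the other clients the equality is immediate. It also follows that the total mass
moved along any transition is at most the corresponding left side in~(\ref{eq:Q}).

Property (SP.1) holds because $y_i<1/12$ on $T$. For a heavy client, $b_j\le x_j(T)$ gives
$\barx_{ij}\le x_{ij}\le\bary_i$, which is (SP.2). The walk of a light client $j$ visits exactly one direct client, just
before it stops. Hence $\pi_j(i)$ is an average of numbers $Q(j',i)$, each of which is at most $\frac65y_i$
by~(\ref{eq:Q}) and (Z.4). So (SP.2) holds for light clients too.

The light clients put load at most $\frac65\sum_jz_{ji}\le\frac65u_iy_i$ on site $i$, by (Z.3). The heavy ones put load at
most $u_iy_i$. This proves (SP.3).

Finally, write $C(x)=C_B+C_T$ according to whether the site is in $B$ or in $T$. By~(\ref{eq:g}), $C(g)\le6C_B$. The heavy
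clients cost at most $C_T$. By the triangle inequality, the light clients cost at most the total distance traveled by the
mass, which is at most $6(C(x)+C(g))$ by~(\ref{eq:Q}) and (Z.5). Altogether, $C(\barx)\le42C_B+7C_T$.
\end{proof}

The probabilities $\pi_j(i)$ are found by solving a linear system on the states reachable from light clients. Every other
step is a graph search or a linear program of polynomial size. We have proved the following.

\begin{theorem}\label{thm:reduction}
Given a rational feasible solution $(x,y)$ of~{\rm(\ref{eq:lp})}, we can compute in polynomial time one of the following.
\begin{description}
\item{\rm (a)} A linear inequality that $(x,y)$ violates and every integral solution satisfies.
\item{\rm (b)} A partition $\sites=B\cup T$, integers $n_i\le\min\{k_i,12y_i\}$ for $i\in B$, a vector $g$ on
$B\times\clients$ with $0\le g_{ij}\le n_i$ and $\sum_jg_{ij}\le u_in_i$, and a spread solution $(\barx,\bary)$ on $T$, such
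that
\[
g_j(B)+\barx_j(T)=r_j,\qquad \bary_i=\tfrac65y_i,\qquad C(g)\le6\,C(x),\qquad C(\barx)\le42\,C(x).
\]
\end{description}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pooling}\label{sec:pooling}

We now round a spread solution, opening at most one facility per site. The rounding proceeds in rounds. Each round opens some
sites, discards some others, serves part of the demand, and leaves a spread solution on the remaining sites.

In this section $(x,y)$ denotes a rational spread solution on $T$, with demands $b_j$. We delete the sites with $y_i=0$ and the
clients with $b_j=0$.

\paragraph{Classes and pools.}
Class $\clients_0$ consists of the clients with $b_j\le2$. For $t\ge1$, class $\clients_t$ consists of the clients with
$2^t<b_j\le2^{t+1}$. By (SP.2), every $j\in\clients_t$ satisfies
\begin{equation}\label{eq:class}
b_j\le2^{t+1}\qquad\text{and}\qquad x_{hj}/b_j\le2^{-t}y_h\quad\text{for all } h\in T .
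\end{equation}
Let $L_{it}=\sum_{j\in\clients_t}x_{ij}$ be the load of class $t$ on site $i$. If $L_{it}>0$, we call the pair $(i,t)$ a
\emph{pool}. From a pool $(i,t)$ we walk to a client of class $t$ and then to a site, each time choosing in proportion to $x$.
The probability of arriving at site $h$ is
\[
P_t(i,h)=\sum_{j'\in\clients_t}\frac{x_{ij'}}{L_{it}}\cdot\frac{x_{hj'}}{b_{j'}} .
\]
Terms that refer to a pair $(i,t)$ with $L_{it}=0$ are omitted from all sums below. The definition and~(\ref{eq:class}) give
three properties:
\begin{description}
\item{(P.1)} $\sum_hP_t(i,h)=1$.
\item{(P.2)} $P_t(i,h)\le2^{-t}y_h$.
\item{(P.3)} $\sum_iL_{it}P_t(i,h)=L_{ht}$.
\end{description}

\paragraph{One round.}
A round is determined by a set $S\subseteq T$, whose choice we discuss later. Put
\[
a_h=\frac1{2y_h}-\frac54\qquad\text{and}\qquad X_{it}=\sum_{h\in S}a_hP_t(i,h).
\]
By (SP.1), $a_h>0$. One can think of an open site $h\in S$ as offering room for $a_hP_t(i,h)$ times the load of each pool
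$(i,t)$. A site $i$ is \emph{covered} if $X_{it}\ge5/4$ for all its pools $(i,t)$.

The round is given in Pseudocode~\ref{alg:round}. For every site $i$ that is opened or discarded, each client $j$ receives
$\frac54x_{ij}$ units of service. An opened site provides them itself, while a discarded site obtains them from $S$. Because of
the factor $\frac54$, a client that still needs service afterwards has more than a fifth of its connection value on the
surviving sites. This is what keeps the solution spread.

\begin{algorithm}[ht]
\caption{One round of pooling, for a spread solution $(x,y)$ and a set $S\subseteq T$}\label{alg:round}
\begin{algorithmic}[1]
\State $O\gets S\cup\{i\in T\setminus S: i\text{ is not covered and }y_i>1/50\}$ \Comment{opened}
\State $D\gets\{i\in T\setminus S: i\text{ is covered}\}$ \Comment{discarded}
\State $T'\gets T\setminus(O\cup D)$ \Comment{surviving}
\For{each class $t$ and each $j\in\clients_t$}
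  \State $w_{hj}\gets\frac54x_{hj}$ for all $h\in O$ \label{line:own}
  \State add $\sum_{i\in D}\frac54x_{ij}\cdot a_hP_t(i,h)/X_{it}$ to $w_{hj}$ for all $h\in S$ \label{line:borrow}
  \State $b'_j\gets\max\{0,\;b_j-\frac54x_j(O\cup D)\}$
  \State $x'_{ij}\gets x_{ij}\,b'_j/x_j(T')$ for all $i\in T'$ \Comment{$x'_{ij}=0$ if $b'_j=0$}
\EndFor
\State $y'_i\gets5y_i$ for all $i\in T'$
\State \Return $O$, $w$ and $(x',y')$
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.}
The next two lemmas hold for every choice of $S$. The first shows that $w$ is a legal fractional assignment to one facility at
each site of $O$.

\begin{lemma}\label{lem:feasible}
For all $h\in O$ and all clients $j$ we have $w_{hj}\le1$, $\sum_jw_{hj}\le u_h$, and $w_j(O)+b'_j\ge b_j$.
\end{lemma}

\begin{proof}
Let $j\in\clients_t$. Since $X_{it}\ge5/4$ for $i\in D$, Line~\ref{line:borrow} adds at most $a_h\sum_ix_{ij}P_t(i,h)$ to
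$w_{hj}$. By (P.2) and~(\ref{eq:class}), this is at most $a_hb_j2^{-t}y_h\le2a_hy_h=1-\frac52y_h$. Line~\ref{line:own}
contributes at most $\frac54y_h$. So $w_{hj}\le1$.

Summing the first of these bounds over all clients, and using (P.3) and (SP.3), we get
\[
\sum_jw_{hj}\;\le\;\frac54\sum_tL_{ht}+a_h\sum_t\sum_iL_{it}P_t(i,h)
\;=\;\Big(\frac54+a_h\Big)\sum_tL_{ht}\;=\;\frac{\sum_jx_{hj}}{2y_h}\;\le\;u_h .
\]
Finally, $w_j(O)=\frac54x_j(O\cup D)$ by the definition of $X_{it}$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:residual}
The pair $(x',y')$ is a spread solution on $T'$ with demands $b'_j$, and $x'_{ij}\le x_{ij}$ for all $i\in T'$ and all $j$.
\end{lemma}

\begin{proof}
Sites in $T'$ have $y_i\le1/50$, which gives (SP.1). Consider a client with $b'_j>0$. Then $x_j(O\cup D)<\frac45b_j$, so
$x_j(T')>b_j/5$. In particular $x'_{ij}$ is well defined, and $x'_j(T')=b'_j$. Also $b'_j\le b_j-x_j(O\cup D)=x_j(T')$, so
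$x'_{ij}\le x_{ij}$. This implies (SP.3) and the bound $x'_{ij}\le y'_i$. The other half of (SP.2) follows from
\[
\frac{x'_{ij}}{b'_j}=\frac{x_{ij}}{x_j(T')}\le\frac{y_ib_j}{b_j/5}=y'_i .\qedhere
\]
\end{proof}

\paragraph{Analysis.}
Define the potential $V(x,y)=11F(y)+12C(x)$. We will choose $S$ so that the cost of the round is paid for by the drop in $V$.
Let
\[
G_i=\sum_jd_{ij}x_{ij},\qquad C_j=\sum_id_{ij}x_{ij},\qquad M_h=\sum_jx_{hj}\Big(d_{hj}+\frac{C_j}{b_j}\Big),
\]
and note that $\sum_iG_i=C(x)$ and $\sum_hM_h=2C(x)$.

\begin{lemma}\label{lem:cost}
For every choice of $S$,
\[
f(O)+C(w)+V(x',y')\;\le\;\frac54C(x)+\sum_{h\in S}(f_h+a_hM_h)+\sum_{i\text{ \rm not covered}}(55f_iy_i+12G_i).
\]
\end{lemma}

\begin{proof}
Expanding $P_t(i,h)$, the assignment made in Line~\ref{line:borrow} splits into pieces indexed by a class $t$, clients
$j,j'\in\clients_t$, and sites $i\in D$ and $h\in S$. Such a piece connects $j$ to $h$ and has size
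\[
\frac{5/4}{X_{it}}\cdot a_h\,x_{ij}\,\frac{x_{ij'}}{L_{it}}\cdot\frac{x_{hj'}}{b_{j'}} .
\]
We use $d_{hj}\le d_{ij}+(d_{ij'}+d_{hj'})$. For fixed $i$ and $j$ the pieces have total size $\frac54x_{ij}$. So the terms
$d_{ij}$, together with Line~\ref{line:own}, cost at most $\frac54C(x)$. For the remaining terms we drop the first factor, which
is at most $1$, sum over $j$, and let $i$ range over all of $T$. This gives at most
\[
\sum_{h\in S}a_h\sum_{j'}\frac{x_{hj'}}{b_{j'}}\sum_{i\in T}x_{ij'}(d_{ij'}+d_{hj'})\;=\;\sum_{h\in S}a_hM_h .
\]

The sites of $O\setminus S$ and of $T'$ are not covered. A site $i\in O\setminus S$ contributes $f_i\le50f_iy_i$ to $f(O)$. A site
$i\in T'$ contributes at most $55f_iy_i+12G_i$ to $V(x',y')$, by Lemma~\ref{lem:residual}. Adding up gives the bound.
\end{proof}

To control the last sum we use
\[
Z_i(S)=\sum_{t:\,L_{it}>0}4^{\,2^{t+1}(5/4-X_{it})},
\]
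which is at least $1$ whenever $i$ is not covered. The next lemma is a Chernoff bound. By (P.2), the contribution of any one site
to $X_{it}$ is at most $2^{-t-1}$, so the bound for class $t$ is doubly exponentially small in $t$. This is why the number of
classes does not matter.

\begin{lemma}\label{lem:tail}
If each $h\in T$ is put in $S$ independently with probability $10y_h$, then $\Exp[Z_i(S)]<2/111$ for every $i\in T$.
\end{lemma}

\begin{proof}
See \ref{app:tail}.
\end{proof}

\begin{lemma}\label{lem:round}
We can compute in polynomial time a set $S$ for which
\[
f(O)+C(w)+V(x',y')\le V(x,y).
\]
\end{lemma}

\begin{proof}
We use conditional expectations with a pessimistic estimator~\cite{Rag88}. Write
\[
Z_i(S)=\sum_{t:\,L_{it}>0}32^{2^t}\prod_{h\in S}4^{-2^{t+1}a_hP_t(i,h)} .
\]
By (P.2), every factor in these products lies in $[\frac14,1]$. Round each factor up to a rational number, with relative error at
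most $1/(200|T|)$, and call the resulting function $\tilde Z_i$. Then $Z_i\le\tilde Z_i\le e^{1/200}Z_i\le\frac{111}{110}Z_i$. Under
the distribution of Lemma~\ref{lem:tail} we therefore have $\Exp[\tilde Z_i(S)]\le1/55$. Let
\[
\Psi(S)=\frac54C(x)+\sum_{h\in S}(f_h+a_hM_h)+\sum_{i\in T}\tilde Z_i(S)\,(55f_iy_i+12G_i).
\]
By Lemma~\ref{lem:cost}, it suffices to find $S$ with $\Psi(S)\le V(x,y)$. Since $10y_ha_h\le5$,
\[
\Exp[\Psi(S)]\;\le\;\frac54C(x)+10F(y)+10C(x)+F(y)+\frac{12}{55}C(x)\;\le\;V(x,y).
\]
The function $\Psi$ is a sum of polynomially many products of independent factors, so its conditional expectations can be computed
exactly. The numbers involved have polynomial length, because a nonempty class $t\ge1$ has $2^t<b_j\le|T|$. Deciding the sites one at
a time, without increasing the conditional expectation, gives the required set.
\end{proof}

\begin{theorem}\label{thm:pooling}
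Given a rational spread solution $(x,y)$ on $T$ with demands $b_j$, we can compute in polynomial time a set $O\subseteq T$ for which
there is a vector $w$ on $O\times\clients$ with
\[
0\le w_{ij}\le1,\qquad\sum_jw_{ij}\le u_i,\qquad w_j(O)=b_j,\qquad f(O)+C(w)\le11F(y)+12C(x).
\]
\end{theorem}

\begin{proof}
Repeat Pseudocode~\ref{alg:round}, with $S$ chosen by Lemma~\ref{lem:round}, until no site is left. Classes are recomputed in each
round. Let $O$ be the union of the opened sets and $w$ the sum of the assignments. An opened site takes no part in later rounds, so the
bounds on $w_{ij}$ and on the loads follow from Lemma~\ref{lem:feasible}. When no site is left, all demands are $0$ by
Lemma~\ref{lem:residual}. Hence $w_j(O)\ge b_j$, and we can scale down the connections of $j$ to get equality. The cost bound follows by
summing the inequalities of Lemma~\ref{lem:round}.

A site that survives $s$ rounds has value $5^sy_i\le1/10$. So the number of rounds is polynomial in the encoding length of $y$. In each
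round the connection values of a client $j$ are multiplied by a common factor, which is either $0$ or
$(x_j(T)-\frac54x_j(T\setminus T'))/x_j(T')$. This factor is unchanged by scaling, so it can be computed from the initial values. Hence all
numbers keep polynomial length.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Algorithm~{\RC} with Ratio $510$}\label{sec:rc}

We combine the last two sections by the round-or-cut method~\cite{CFLP00,ASS17}. We need the following form of the ellipsoid
method~\cite[Theorem~6.4.1]{GLS88}. Suppose that a polyhedron can be described by inequalities of encoding length at most $\varphi$ each,
and that we have a separation oracle for it. Then we can find a point in it, or decide that it is empty, in oracle-polynomial time in
$\varphi$ and the dimension.

\paragraph{Algorithm~{\RC}.}
Let $\Phi(x,y)=13.2\,F(y)+510\,C(x)$, and let $\Phi^*$ be the minimum of $\Phi$ over the integral solutions of~(\ref{eq:lp}). For a rational
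number $\Gamma$, let $\mathcal P_\Gamma$ be the convex hull of the integral solutions, intersected with the halfspace $\Phi\le\Gamma$.

We run the ellipsoid method on $\mathcal P_\Gamma$ and answer a query $(x,y)$ as follows. If the point violates a constraint
of~(\ref{eq:lp}) or the constraint $\Phi\le\Gamma$, we return that constraint. Otherwise we apply Theorem~\ref{thm:reduction}. In case (a) we
return the inequality found. In case (b) we \emph{accept} the point and stop the run. If the ellipsoid method outputs a point, we submit that
point as a final query.

Using binary search on $\Gamma$, we find an accepted point $(x,y)$ with $\Phi(x,y)\le\Phi^*$, as explained below. We apply
Theorem~\ref{thm:pooling} to the spread solution $(\barx,\bary)$ obtained for this point, which gives a set $O\subseteq T$. The output is the
vector $Y$ with $Y_i=n_i$ for $i\in B$, $Y_i=1$ for $i\in O$, and $Y_i=0$ otherwise, together with an optimal integral assignment for $Y$.

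\paragraph{Analysis.}
We first justify the search, and then bound the cost.

\begin{lemma}\label{lem:search}
An accepted point with $\Phi(x,y)\le\Phi^*$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The integral solutions have polynomial encoding length, so their convex hull can be described by inequalities of polynomial
length~\cite[Lemma~6.2.4]{GLS88}. Until a point is accepted, each of our answers is a correct answer of a separation oracle for
$\mathcal P_\Gamma$. So every run takes polynomial time. If $\Gamma\ge\Phi^*$ then $\mathcal P_\Gamma\ne\emptyset$, and the run cannot declare it
empty. A point of $\mathcal P_\Gamma$ violates no valid inequality and would be accepted. Thus every run with $\Gamma\ge\Phi^*$ accepts a point.

Let $N$ be a common denominator of the coefficients of $\Phi$, so that $\Phi^*$ is a multiple of $1/N$. We search over multiples of $1/N$, keeping
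a lower value that is less than $\Phi^*$ and an upper value whose run accepted a point. Initially these are $-1/N$ and the value of $\Phi$ at any
integral solution. A run that accepts nothing shows that $\Gamma<\Phi^*$. When the two values differ by $1/N$, the upper one is at most $\Phi^*$.
\end{proof}

\begin{theorem}\label{thm:rc}
Algorithm~{\RC} runs in polynomial time, and its output satisfies
\[
F(Y)+c(Y)\le13.2\,F(y^*)+510\,C(x^*)
\]
for every integral solution $(x^*,y^*)$ of~{\rm(\ref{eq:lp})}.
\end{theorem}

\begin{proof}
Let $g$ and $w$ be the vectors from Theorems~\ref{thm:reduction} and~\ref{thm:pooling}. They are supported on the disjoint sets $B$ and $O$, and
together they give each client exactly $r_j$ units. So $(g+w,Y)$ satisfies~(\ref{eq:lp}), and
\begin{align*}
F(Y)+c(Y)&\le\sum_{i\in B}f_in_i+C(g)+11F(\bary)+12C(\barx)\\
&\le12\sum_{i\in B}f_iy_i+13.2\sum_{i\in T}f_iy_i+(6+12\cdot42)\,C(x)\;\le\;\Phi(x,y)\;\le\;\Phi^* .\qedhere
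\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Algorithm~{\RCA} with Ratio $17$}\label{sec:rca}

The two factors in Theorem~\ref{thm:rc} are far apart. We balance them by scaling and greedy augmentation, following Mahdian, Ye and
Zhang~\cite{MYZ06} (see also~\cite{GK99,CG05}). We give the details because our connection cost is the value of a flow problem, and because the
number of facilities to be added may be exponential.

Let $\unit_i$ be the unit vector of site $i$. For an integral $y$ with $c(y)<\infty$ and $y_i<k_i$, let $\Delta_i(y)=c(y)-c(y+\unit_i)\ge0$ be the
saving from one more facility at $i$. The next lemma is the known supermodularity of assignment costs (see, for example,~\cite{FW26}).

\begin{lemma}\label{lem:super}
Let $y\le y'\le k$ be nonnegative integral vectors with $c(y)<\infty$. Then

\noindent
{\rm (i)} $c(y)-c(y')\le\sum_{i:\,y_i<y'_i}(y'_i-y_i)\,\Delta_i(y)$, and

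\noindent
{\rm (ii)} $\Delta_i(y')\le\Delta_i(y)$ whenever $y'_i<k_i$.
\end{lemma}

\begin{proof}
See \ref{app:super}.
\end{proof}

\paragraph{Algorithm~{\RCA}.}
The algorithm has two constant parameters, a rational $\eta>0$ and an integer $m\ge0$. Let $\tau_\ell=(1+\eta)^\ell$. First run Algorithm~{\RC} on
the instance with all distances divided by $\tau_m$, and let $y$ be the resulting vector. Then return to the original distances and execute phases
$\ell=m,m-1,\dots,0$. Phase $\ell$ visits each site $i$ once, and increases $y_i$ for as long as $y_i<k_i$ and $\Delta_i(y)>\tau_\ell f_i$. At the end,
output $y$ with an optimal integral assignment.

By Lemma~\ref{lem:super}(ii), the number of facilities added in one visit can be found by binary search. So the algorithm runs in polynomial time.

\paragraph{Analysis.}
Fix an integral solution $(x^*,y^*)$, and write $F^*=F(y^*)$ and $C^*=C(x^*)$.

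\begin{lemma}\label{lem:augment}
The cost of the output of Algorithm~{\RCA} is at most
\[
(13.2+m\eta)\,F^*+\Big(1+\frac{509}{\tau_m}\Big)C^* .
\]
\end{lemma}

\begin{proof}
Let $y^{m+1}$ be the initial vector, let $y^\ell$ be the vector after phase $\ell$, and put $A_\ell=c(y^\ell)-C^*$. Theorem~\ref{thm:rc}, applied to the
scaled instance, gives
\begin{equation}\label{eq:start}
F(y^{m+1})+A_{m+1}/\tau_m\;\le\;13.2\,F^*+509\,C^*/\tau_m .
\end{equation}
By Lemma~\ref{lem:super}(ii), after phase $\ell$ we have $\Delta_i(y^\ell)\le\tau_\ell f_i$ at every site with $y_i^\ell<k_i$. Let $y'$ be the
coordinatewise maximum of $y^\ell$ and $y^*$. Then $c(y')\le C^*$, and Lemma~\ref{lem:super}(i) yields
\begin{equation}\label{eq:phase}
A_\ell\le\tau_\ell F^*\qquad\text{for }\ell=0,\dots,m .
\end{equation}
Each facility added in phase $\ell$ saves at least $\tau_\ell$ times its cost, so $F(y^\ell)-F(y^{\ell+1})\le(A_{\ell+1}-A_\ell)/\tau_\ell$. Summing over the
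phases and using $\tau_0=1$, we obtain
\begin{align*}
F(y^0)+c(y^0)&\le F(y^{m+1})+\sum_{\ell=0}^m\frac{A_{\ell+1}-A_\ell}{\tau_\ell}+A_0+C^*\\
&=F(y^{m+1})+\frac{A_{m+1}}{\tau_m}+\sum_{\ell=1}^m\frac{\eta A_\ell}{\tau_\ell}+C^* .
\end{align*}
The lemma now follows from~(\ref{eq:start}) and~(\ref{eq:phase}).
\end{proof}

\begin{theorem}\label{thm:main}
CFTFP has a deterministic polynomial-time $17$-approximation algorithm. Moreover, for every fixed $\varepsilon\in(0,1]$ there is a deterministic
polynomial-time algorithm whose output costs at most
\[
\big(20+\ln(1/\varepsilon)\big)F^*+(1+\varepsilon)\,C^*
\]
for every solution with facility cost $F^*$ and connection cost $C^*$.
\end{theorem}

\begin{proof}
Take $\eta=1/8$ and $m=30$. Since $(9/8)^6>2$, we have $\tau_m>32$. The two factors in Lemma~\ref{lem:augment} are then $16.95$ and less than $1+509/32<17$.

For the second claim, let $m$ be the least integer with $\tau_m\ge509/\varepsilon$. As $\eta\to0$, the product $m\eta$ tends to $\ln(509/\varepsilon)$. Since
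$13.2+\ln509<19.5$, any sufficiently small $\eta$ gives the stated bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Final Comments}

Fault tolerance and hard capacities can be imposed together at the price of only a constant factor. We chose the parameters to keep the proofs short, and we
do not expect $17$ to be the right ratio. Our algorithm does not improve the known ratios for FTFP, FTFL or CFL individually. The best lower bound we know for
CFTFP is the one inherited from UFL. It would be interesting to decide whether CFTFP can be approximated as well as CFL, which is the capacitated counterpart of
the question that Yan and Chrobak~\cite{YC12} asked about FTFL and UFL.

Our methods stop short of the \emph{universal} problem, in which the cost of a facility is an arbitrary nondecreasing function of its load. We rely on the fact
that the sites opened by pooling are not used by the partial assignment, so that every client may be sent to them. In the universal problem one may have to
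enlarge a facility that is already open, and the added room is of no direct use to the clients already there. Whether the fault-tolerant universal problem has a
constant ratio remains open.

\appendix

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

Let $p_h=10y_h$, which is at most $1$ by (SP.1), and let $\xi_h$ be the indicator of the event $h\in S$. Fix a pool $(i,t)$ and put
$v_h=2^tP_t(i,h)/y_h$. By (P.2) and (P.1),
\[
0\le v_h\le1\qquad\text{and}\qquad\sum_hp_hv_h=10\cdot2^t .
\]
From the definition of $a_h$ we have $2^{t+1}a_hP_t(i,h)=v_h(1-p_h/4)$. So the term of $Z_i(S)$ that belongs to this pool is
\[
32^{2^t}\prod_h\Big(4^{-\xi_h(1-p_h/4)}\Big)^{v_h}.
\]

We estimate one factor. For $s\in[0,1]$ we have $2^s\le1+s$ and $e^{-s}\ge1-s+s^2/2-s^3/6\ge1-s+s^2/3$. Therefore
\[
\Exp\big[4^{-\xi_h(1-p_h/4)}\big]\;=\;1-p_h+\frac{p_h}4\,2^{p_h/2}\;\le\;1-\frac{3p_h}4+\frac{p_h^2}8\;\le\;e^{-3p_h/4}.
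\]
The function $s\mapsto s^{v_h}$ is concave. By Jensen's inequality and independence, the expectation of the term is at most
\[
32^{2^t}\exp\Big(-\frac34\sum_hp_hv_h\Big)=\beta^{2^t},\qquad\text{where }\beta=32\,e^{-7.5}.
\]
Since $e^{7.5}>1808$, we have $\beta<2/113$. Summing over the pools of $i$,
\[
\Exp[Z_i(S)]\;\le\;\sum_{t\ge0}\beta^{2^t}\;\le\;\frac\beta{1-\beta}\;<\;\frac2{111}.
\]

\section{Proof of Lemma~\ref{lem:super}}\label{app:super}

(i) Make a separate node for each facility opened by $y'$. At site $i$, call $y_i$ of these facilities \emph{old} and the others \emph{new}. Client $j$ has
supply $r_j$, and an arc of capacity $1$ and cost $d_{ij}$ to each facility at site $i$. Each such facility has an arc of capacity $u_i$ and cost $0$ to a sink.
By Section~\ref{sec:lp}, $c(y')$ is the cost of an optimal flow $\phi'$ in this network, and $c(y)$ is the cost of a flow $\phi$ that is optimal among the flows
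using only old facilities.

The difference $\phi'-\phi$ is a circulation. Decompose it into simple cycles that traverse an arc forward only if $\phi'>\phi$ on it, and backward only if
$\phi'<\phi$. Adding any subfamily of these cycles to $\phi$ gives a flow that lies between $\phi$ and $\phi'$ on every arc, and so is feasible.

The flow $\phi$ vanishes on all arcs at a new facility. A cycle that enters a new facility must therefore continue to the sink. Being simple, it contains at most
one new facility. The cycles with no new facility have nonnegative total cost, by the optimality of $\phi$. The cycles through a given new facility at site $i$
turn $\phi$ into a feasible flow for $y+\unit_i$, so their total cost is at least $-\Delta_i(y)$. Summing over all cycles proves (i).

(ii) Let $h$ be a site, possibly equal to $i$, with $y+\unit_h+\unit_i\le k$. By (i),
\[
\Delta_h(y)+\Delta_i(y+\unit_h)\;=\;c(y)-c(y+\unit_h+\unit_i)\;\le\;\Delta_h(y)+\Delta_i(y).
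\]
Thus $\Delta_i(y+\unit_h)\le\Delta_i(y)$. Passing from $y$ to $y'$ one facility at a time proves (ii).

\end{document}
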